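# Every extender of HOD is generated by a measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume $\mathsf{AD}+V=L(\mathbb R)$. We prove that the ultrapower of HOD by any total extender on its sequence embeds, over HOD, into the ultrapower by a measure on the critical point of the extender. This was known when the critical point is a cutpoint. More generally, every finite iteration of HOD embeds into the ultrapower by a measure on an ordinal. This fails for an iteration of length $\omega$.

## 1. Introduction

A *measure* is a countably complete ultrafilter. For a measure $U$ on an ordinal, $j_U$ is the ultrapower map formed with all functions in $V$. Say that $U$ **absorbs** an embedding $\varphi:H\to H'$ if there is an elementary $\sigma:H'\to j_U(H)$ with $\sigma\circ\varphi=j_U{\restriction}H$. It absorbs an extender $E$ if it absorbs the ultrapower map $\pi_E$.

Under $\mathsf{AD}+V=L(\mathbb R)$, the set $V_\Theta^{\mathrm{HOD}}$ is the universe of a premouse $\mathcal H$, by Steel and Woodin [SW]. The previous results are as follows.

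- Sargsyan [Sa] proved that an extender $E$ of $\mathcal H$ with critical point $\kappa=\boldsymbol\delta^2_1$ is absorbed by a measure on $\kappa$, provided $o^{\mathrm{Ult}(\mathcal H,E)}(\kappa)$ is inaccessible in $\mathcal H$.
- The strongest version I know is Sargsyan's theorem as presented by Jackson, Sargsyan and Steel [JSS, Theorem 1.3]. It applies to a total extender of a mouse limit whose critical point $\kappa$ is below the projectum and is a **cutpoint**, meaning that no extender on the sequence overlaps $\kappa$.
- Woodin proved that each measure of HOD extends to a countably complete filter in $V$ (see [GS, Theorem 2.9]). This handles extenders with finitely many generators.

In the opposite direction, [GSS] shows that ultrapowers of HOD by measures on ordinals are iterates of HOD.

The cutpoint hypothesis is a serious restriction. In $L(\mathbb R)$ it excludes every critical point above $\boldsymbol\delta^2_1$. It also excludes every cardinal of $V$ that is not Suslin, such as $\omega_2$ [JSS, Lemma 1.1]. We remove the hypothesis, and we pass from single extenders to finite iterations.

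Write $\iota(E)$ for $\nu(E)$ in Mitchell–Steel indexing and for $\lambda(E)$ in Jensen indexing.

**Theorem A.** *Assume $\mathsf{AD}+V=L(\mathbb R)$.*

1. *Every total extender $E$ on the sequence of $\mathcal H$ is absorbed by a measure $U$ on $\kappa=\mathrm{crit}(E)$. In particular $\pi_E(\kappa)\le j_U(\kappa)$.*
2. *Let $\mathcal F$ be a finite normal tree on $\mathcal H$ whose main branch does not drop. Let $E$ be its last extender and $\varphi$ the embedding of HOD that it induces. Then $\varphi$ is absorbed by a measure on the least $\delta$ with $\varphi(\delta)\ge\iota(E)$.*
3. *There is a linear iteration of HOD, using $\omega$ total measures from the sequence, that is not absorbed by any measure on any ordinal.*

Parts 1 and 2 follow from Theorem B in §3, which concerns direct limits of mice with full normalization.

From [Sa] and [JSS] we take the idea of realizing countable versions of the iteration in the direct limit, comparing the realizations by normalization, and averaging by Martin's measure. Those papers use the cutpoint to classify the realizations by a single ordinal. We classify them by subsets of $\delta$ instead, and prove that the subsets which occur form a wellorderable family. The boldface GCH then shows that there are at most $|\delta|$ of them.

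## 2. Background

### 2.1 Conventions

We use standard inner model theory [St2]. Premice are Jensen indexed, or Mitchell–Steel (MS) indexed without superstrong extenders. $M\|\theta$ is $M|\theta$ without its active extender. A drop is a drop in model or degree. We write $\sup^+$ for strict supremum.

Put $\theta(E)=\mathrm{lh}(E)$, except that $\theta(E)=\nu(E)$ for MS extenders of type 3. In a normal tree, $\theta(E_\alpha)$ and $\mathrm{lh}(E_\alpha)$ are cardinals of all later models. Those models have no cardinals strictly between $\iota(E_\alpha)$ and $\mathrm{lh}(E_\alpha)$. Also $\mathrm{lh}(E_\alpha)\le\iota(E_{\alpha+1})$. We use two further elementary facts.

**(T1)** If two normal trees by the same strategy have last models that agree below $\gamma$, then they use the same extenders of length $<\gamma$. Indeed, a first difference gives an index at which one last model is active and the other is passive.

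**(T2)** If $G$ is used on a nondropping branch, the range of the branch embedding omits $[\mathrm{crit}(G),\iota(G))$.

### 2.2 Full normalization

Let $P$ be a countable premouse, iterated at degree $d$ by a strategy $\Sigma$ for countable stacks. An *iterate* is a countable nondropping $\Sigma$-iterate. Write $R\le S$ if $S$ is an iterate of $R$. The following are the properties we use.

**(N1)** The iterates form a commuting directed system. Tail strategies and the maps $\pi_{R,S}$ depend only on the models. Simultaneous comparison assigns a common iterate to each countable set of iterates. The direct limit is $M_\infty(P,\Sigma)$, with maps $\pi_{R,\infty}$.

**(N2)** If $R\le S$, there is a unique normal tree $T_{R,S}$ by the strategy of $R$ with last model $S$. Its embedding is $\pi_{R,S}$.

Suppose $S\le W$, and put $Y=T_{S,W}$ and $k=\pi_{S,W}$. For an ordinal $\theta$ of $S$, let $\zeta$ be the first node on the main branch of $Y$ such that the remaining branch map is the identity on $\sup^+ i^Y_{0,\zeta}[\theta]$. Let $\vec F_\theta$ be the sequence of extenders used along $[0,\zeta]_Y$. Each $F$ in $\vec F_\theta$ satisfies $\iota(F)\le\sup^+k[\theta]$.

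Induction along $\vec F_\theta$ gives the usual agreement of ultrapowers.

**(T3)** Let $\theta\le\rho_d(S)$ be a cardinal of $S$. Suppose that $M\|\theta=S\|\theta$, that $\theta$ is a cardinal of $M$ or its height, and that $\theta\le\rho_m(M)$. Then $\vec F_\theta$ can be applied to $M$ at degree $m$ without dropping, and the ultrapower map agrees with $k$ on $S\|\theta$.

**(N3)** Let $R\le S\le W$, $T=T_{R,S}$ and $X=T_{R,W}$, with $Y$, $k$, $\vec F_\theta$ as above. Put $\iota^T_\alpha=\iota(E^T_\alpha)$ and $\iota^T_{<\alpha}=\sup_{\beta<\alpha}\iota^T_\beta$. For the last node $\alpha$ of $T$, let $\vec F_{\iota^T_\alpha}$ mean all extenders on the main branch of $Y$. There are nodes $v(\alpha)\le_X u(\alpha)$, for $\alpha<\mathrm{lh}(T)$, such that:

- **(a)** The extenders used along $(v(\alpha),u(\alpha)]_X$ are those of $\vec F_{\iota^T_\alpha}\setminus\vec F_{\iota^T_{<\alpha}}$.
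- **(b)** If $[0,\alpha]_T$ does not drop, neither does $[0,v(\alpha)]_X$. In that case $M^X_{v(\alpha)}=\mathrm{Ult}_d(M^T_\alpha,\vec F_{\iota^T_{<\alpha}})$, and the ultrapower map commutes with the branch maps from $R$.
- **(c)** Each extender on the main branch of $X$ is either used on the main branch of $Y$, or is $E^X_{u(\alpha)}$ for some $E^T_\alpha$ on the main branch of $T$. Moreover
$$\mathrm{crit}(E^X_{u(\alpha)})=k(\mathrm{crit}(E^T_\alpha)),\qquad \iota(E^X_{u(\alpha)})=\sup{}^+k[\iota^T_\alpha].$$

The next property is needed only for trees with dropping side branches, and only in MS indexing.

**(N4)**

- **(d)** Let $R\le R'\le S$, with $\mathcal F=T_{R',S}$ finite. If the branch to $M^{\mathcal F}_i$ drops, then $E_i^{\mathcal F}$ is used in $T_{R,S}$, and is taken there from the same model $M_i^{\mathcal F}$, with the same degree.
- **(e)** In (N3), let $(N_j,m_j)_{j\le r}$ be the extended dropdown sequence from $(M^T_\alpha|\mathrm{lh}(E^T_\alpha),0)$ to $(M^T_\alpha,\deg^T(\alpha))$. It lists these two pairs and the pairs between them at which the projectum reaches a new minimum. Put $\varepsilon_0=\theta(E_\alpha^T)$ and $\varepsilon_{j+1}=\rho_{m_j+1}(N_j)$ for $j<r$. Then each $\mathrm{Ult}_{m_j}(N_j,\vec F_{\varepsilon_j})$ is an initial segment of a model of $X$.

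These clauses describe the full normalization $X$ of the stack $\langle T,Y\rangle$. When $Y$ uses one total extender $F$, the tree $X$ follows $T$ until $F$ appears and applies $F$ at the appropriate node. It then copies $T$ from that node on, replacing each exit level by its $\Sigma_0$-ultrapower by $F$. When $F$ causes a drop in $Y$, nothing is copied, which gives (d). In general one repeats this step along $Y$ and takes direct limits.

**Fact 1** (Steel and Schlutzenberg [Sch]). *Let $P$ be a countable MS mouse, iterable for countable stacks, each of whose iterates has a unique normal $(\omega_1+1)$-strategy. Then* (N1)–(N4) *hold.*

Here (N1) is comparison and the Dodd–Jensen lemma. Property (N2) is [Sch, Theorem 1.1], which applies because the Dodd–Jensen property implies its condensation hypothesis. Properties (N3) and (N4) record the construction proving that theorem, its minimal tree embedding, and the dropdown preservation lemma [Sch, §§2–4, 7].

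**Fact 2** (boldface GCH; Steel [St2, §8], Woodin [SW, §2]). *Under $\mathsf{AD}^+$, if $\omega\le\delta<\Theta$, every wellorderable family of subsets of $\delta$ has size at most $|\delta|$.*

### 2.3 Approximating Skolem functions

Let $\mathfrak A$ be the $m$-th reduct of a premouse $N$. This is an amenable structure of height $\rho_m(N)$. Given $p\in\mathfrak A$, let $e$ be its canonical $\Sigma_1$ Skolem function with parameter $p$. By Gödel coding, regard $e$ as a partial function from ordinals to ordinals.

Let $e_{\gamma,\beta}$ be the part of $e\cap(\beta\times\beta)$ whose least witnesses appear by stage $\gamma$. These sets belong to $\mathfrak A$ and increase with $\gamma$ and $\beta$. A $\Sigma_1$-elementary map $s:\mathfrak A\to\mathfrak A^*$ sends $e_{\gamma,\beta}$ to $e^*_{s(\gamma),s(\beta)}$, where $e^*$ uses the parameter $s(p)$. If $\beta<\theta$ and $\theta$ is a cardinal of $\mathfrak A$ or its height, then $e_{\gamma,\beta}\in N\|\theta$ by acceptability.

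**Lemma 1.** *Let $E$ be on the sequence of $M$, with $\mathrm{lh}(E)<o(M)$. Put $\theta=\theta(E)$, $Q=M\|\theta$ and $\chi=|\theta|^M$, and suppose $\chi<\theta$. There are a finite product $D$ of ordinals and a family $g=\langle g_t:t\in D\rangle\in M\|(\chi^+)^M$ such that:*

- *each $g_t$ is a partial function on $\chi$ and belongs to $Q$;*
- *$g_t\subseteq g_{t'}$ whenever $t\le t'$ coordinatewise;*
- *$\bigcup_t\mathrm{ran}(g_t)=Q$.*

*Proof.* Define $\theta=\gamma_0>\gamma_1>\dots>\gamma_r=\chi$ as follows. If $\gamma_l>\chi$, then $\gamma_l$ is not a cardinal of $M$. Let $(N,m)$ be first such that $N\lhd M$, $\gamma_l\le o(N)$ and $\rho_{m+1}(N)<\gamma_l$. Put $\gamma_{l+1}=\rho_{m+1}(N)\ge\chi$.

Then $\gamma_l$ is a cardinal or the height of the $m$-th reduct $\mathfrak A_l$ of $N$. (Our choice of $\theta(E)$ in type 3 ensures that $\gamma_l\le\rho_0(N)$.) By soundness, for a suitable parameter, the Skolem function $e^l$ of $\mathfrak A_l$ satisfies $\gamma_l\subseteq e^l[\gamma_{l+1}]$.

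Let $c:\theta\to Q$ enumerate $Q$ in order of construction. Its proper initial segments belong to $Q$. Take
$$D=\prod_{l<r}\big(o(\mathfrak A_l)\times\gamma_l\big),\qquad g_t=\big(c\circ e^0_{t_0}\circ\dots\circ e^{r-1}_{t_{r-1}}\big){\restriction}\chi .$$
The three properties follow. The family belongs to $M\|(\chi^+)^M$ because each $N$ used is a proper initial segment of that structure. ∎

## 3. The general theorem

**Theorem B.** *Assume $\mathsf{AD}^+$. Let $(P,\Sigma)$ satisfy* (N1)–(N3), *and let $H=M_\infty(P,\Sigma)$. Let $\mathcal F$ be a finite normal tree on $H$, with models $H_0,\dots,H_n$, extenders $E_0,\dots,E_{n-1}$, and nondropping main branch with embedding $\varphi$. Assume one of the following.*

- (i) *No branch of $\mathcal F$ drops, and $\mathrm{lh}(E_i)<\rho_d(H_i)$ for all $i<n$.*
- (ii) *$P$ is MS indexed,* (N4) *holds, and $\mathcal F$ is based on $H|\gamma$ for an inaccessible $\gamma<\rho_d(H)$ of $H$.*

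*Then $\varphi$ is absorbed by a measure on the least $\delta$ with $\varphi(\delta)\ge\iota(E_{n-1})$.*

The factor map has the elementarity of the iteration and copy maps. It is fully elementary if $H\models\mathsf{ZFC}^-$. For a single extender, $\delta$ is its critical point. The proof occupies the rest of this section and §§4–5.

### 3.1 Countable versions of the tree

Put $\iota_i=\iota(E_i)$, $\theta_i=\theta(E_i)$, $\iota=\iota_{n-1}$ and $\iota_{-1}=\theta_{-1}=0$.

Suppose $i<n$ is a nondropping node, with branch map $\varphi_i:H\to H_i$. Put $\chi_i=|\theta_i|^{H_i}$, so that
$$\iota_{i-1}\le\theta_{i-1}\le\chi_i\le\iota_i .$$
Let $\delta_i$ be least with $\varphi_i(\delta_i)\ge\chi_i$. If $\chi_i<\theta_i$, fix a family in $H_i$ as in Lemma 1.

Replace $P$ by an iterate so that $\mathcal F$ is the copy of a tree on $P$, and $\delta$ and the finitely many objects just chosen have preimages. Each iterate $R$ then carries a copy $\mathcal F^R$, with models $M_i^R$ and last model $S^R$. The model $H_i$ is the direct limit of the $M_i^R$ under the copy maps. A superscript $R$ denotes the preimage of an object.

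Write $\psi_{R,R'}:S^R\to S^{R'}$ for the copy map. It agrees with the copy map of $M_i^R$ on $M_i^R\|\theta_i^R$. For $R\le R'$ define
$$h_{R,R'}=\pi_{S^{R'},\infty}\circ\psi_{R,R'}:S^R\to H .$$
By commutativity,
$$h_{R,R'}\circ\pi_{R,S^R}=\pi_{R,\infty}.\tag{1}$$
In particular $h_{R,R'}[\iota^R]\subseteq\delta$.

Send each Turing degree to the common iterate of $P$ and all iterates coded below that degree. The image of Martin's measure is a measure $\mu$ on the set of iterates. It contains every cone $\{W:R\le W\}$.

### 3.2 Invariants

An **invariant** is a function from the iterates into $\mathcal P(\delta)$ whose range is wellorderable. We fix codings of subsets of $\delta^{<\omega}$, and of $P$-indexed families of them, by subsets of $\delta$. A finite tuple of invariants is then an invariant.

Call an ordinal $\theta$ of $H_n$, with preimages $\theta^R$, **controlled** if there is an invariant $I$ with the following property:

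> Whenever $R\le R'$, $R\le R''$ and $I(R')=I(R'')$, the maps $h_{R,R'}$ and $h_{R,R''}$ agree below $\min(\theta^R,\iota^R)$.

**Lemma 2.** *If $\theta_{n-1}$ is controlled, the conclusion of Theorem B holds.*

*Proof.* Let $I$ witness control. The model $S^R$ is generated by $\iota^R$ and the range of $\pi_{R,S^R}$. So by (1), for $R'\ge R$ the whole map $h_{R,R'}$ depends only on $R$ and $I(R')$.

By Fact 2 there is an injection $c:\mathrm{ran}(I)\to\delta$. Let $U$ be the image of $\mu$ under $c\circ I$.

Given $x\in H_n$, take $R$ such that $x$ has a preimage $x^R\in S^R$. Define $f_{x,R}:\delta\to H$ by
$$f_{x,R}\big(c(I(R'))\big)=h_{R,R'}(x^R)=\pi_{S^{R'},\infty}(x^{R'})\qquad(R'\ge R),$$
with value $0$ elsewhere. This is well defined by the first paragraph. The class $\sigma(x)=[f_{x,R}]_U$ does not depend on $R$, because $\mu$ contains all cones.

Łoś's theorem holds since $H$ is wellorderable. A formula of the relevant complexity holds of $x$ in $H_n$ if and only if it holds of $x^{R'}$ in $S^{R'}$, if and only if it holds of $\pi_{S^{R'},\infty}(x^{R'})$ in $H$. Thus $\sigma$ is elementary. By (1), $\sigma\circ\varphi=j_U{\restriction}H$. ∎

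For an iterate $W$, call a set **$W$-definable** if it is ordinal definable from $P$, $\Sigma$ and $W$. The tree $T_{P,W}$ is $W$-definable, and so is every element of a $W$-definable premouse.

**Lemma 3.** *Let $I$ map the iterates into $\mathcal P(\delta)$. Suppose that to each $R$ and each $W\ge S^R$ we have assigned a $W$-definable set $a_W(R)$, and that $a_W(R')=a_W(R'')$ implies $I(R')=I(R'')$. Then $I$ is an invariant.*

*Proof.* Let $r_W(R)$ be the position of $a_W(R)$ in the canonical wellorder of the $W$-definable sets. Put $R'\preceq R''$ if $r_W(R')\le r_W(R'')$ for $\mu$-almost all $W$. By countable completeness and $\mathsf{DC}_{\mathbb R}$, this is a prewellorder. Since $I$ is constant on its classes, $\mathrm{ran}(I)$ is a surjective image of an ordinal. ∎

**Lemma 4.** *Let $\eta\le\iota$ be controlled. Suppose that each $R$ is assigned a $\subseteq$-directed family $\mathcal X^R\subseteq S^R$ of functions, such that:*

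1. *every $x<\theta^R$ is $f(a)$ for some $f\in\mathcal X^R$ and $a<\eta^R$;*
2. *$\psi_{R,R'}[\mathcal X^R]\subseteq\mathcal X^{R'}$ for $R\le R'$;*
3. *for every $W\ge S^R$, the set*
$$J_W(R)=\{y\in W: y\subseteq\pi_{S^R,W}(f)\text{ for some }f\in\mathcal X^R\}$$
*is $W$-definable.*

*Then $\theta$ is controlled.*

*Proof.* Put
$$I(R)=(\delta\times\delta)\cap\bigcup_{f\in\mathcal X^R}\pi_{S^R,\infty}(f)=(\delta\times\delta)\cap\bigcup_{y\in J_W(R)}\pi_{W,\infty}(y).$$
By Lemma 3, $I$ is an invariant. By directedness, each $I(R)$ is a function.

Let $x<\min(\theta^R,\iota^R)$, and write $x=f(a)$ as in condition 1. By condition 2,
$$h_{R,R'}(x)=I(R')\big(h_{R,R'}(a)\big)\quad\text{for all }R'\ge R.$$
So $I$, together with an invariant controlling $\eta$, controls $\theta$. ∎

The ordinal $0$ is controlled. It remains to show that if $\theta_{i-1}$ is controlled, then so is $\theta_i$.

## 4. Nondropping nodes

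Fix a nondropping node $i<n$. Given an iterate $R'$ and $W\ge S^{R'}$, write
$$M=M_i^{R'},\quad S=S^{R'},\quad \chi=\chi_i^{R'},\quad k=\pi_{S,W},\quad \xi=\sup k[\chi].$$
Let $s:M\to N=\mathrm{Ult}_d(M,\vec F_\chi)$ be the ultrapower map. By (T3), $s$ and $k$ agree on $M\|\chi=S\|\chi$. Hence $N\|\xi=W\|\xi$. Also $\xi$ is a cardinal of $N$: it equals $s(\chi)$ if $\chi$ is a successor cardinal of $M$, and otherwise it is a limit of cardinals.

**Lemma 5.**

1. *$R'\le N$ and $\pi_{R',N}=s\circ\pi_{R',M}$.*
2. *For each $R\le R'$ there is a model $K_R$ on the main branch of $T_{R,N}$ with two properties. Every extender $G$ of $T_{R,K_R}$ has $\iota(G)\le\xi$. The branch map $K_R\to N$ is the identity or has critical point above $s(\chi)$.*
3. *$K_P$ is $W$-definable.*

*Proof.* For part 1, apply (N3) to $R'\le S\le W$, where $T_{R',S}=\mathcal F^{R'}$. We have $\iota_{i-1}^{R'}\le\chi\le\iota_i^{R'}$. By (a), (b) and (T3), $N$ is the model at a nondropping node of $[v(i),u(i)]_X$, and the maps commute as stated.

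The extenders along the branch from $v(i)$ to this node lie in $\vec F_\chi$. The model at $v(i)$ is reached by the lift of $E_{i-1}^{R'}$ if $i>0$, and this lift has $\iota$ equal to $\sup^+k[\iota^{R'}_{i-1}]\le\xi$. Since $\iota$ increases along a normal tree,
$$\iota(G)\le\xi\quad\text{for every extender }G\text{ of }T_{R',N}.\tag{2}$$

For part 2, it suffices to show that if $G$ is on the main branch of $T_{R,N}$ and $\mathrm{crit}(G)\le s(\chi)$, then $\iota(G)\le\xi$. We can then let $K_R$ be the first model on that branch after all such extenders.

Apply (N3)(c) to $R\le R'\le N$. If $G$ is used in $T_{R',N}$, use (2). Otherwise $G$ is the lift of an extender $\bar G$ on the main branch of $T_{R,R'}$. By part 1,
$$\pi_{R',M}(\mathrm{crit}(\bar G))\le\chi\le\pi_{R',M}(\delta_i^{R'}),$$
so $\mathrm{crit}(\bar G)\le\delta_i^{R'}$. Since $\delta_i^{R'}\in\mathrm{ran}(\pi_{R,R'})$, (T2) gives $\iota(\bar G)\le\delta_i^{R'}$. The minimality of $\delta_i$ gives $\pi_{R',M}[\delta_i^{R'}]\subseteq\chi$. Therefore
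$$\iota(G)=\sup{}^+\pi_{R',N}[\iota(\bar G)]\le\sup s[\chi]=\xi .$$

For part 3, note that $K_P\|\xi=W\|\xi$. By (T1), the part of $T_{P,K_P}$ using extenders of length $<\xi$ is an initial segment of $T_{P,W}$. Each remaining extender $G$ has $\iota(G)\le\xi\le\mathrm{lh}(G)$. There are at most two of these, because lengths strictly increase and $\mathrm{lh}(E_\alpha)\le\iota(E_{\alpha+1})$. So $T_{P,K_P}$ is definable from $T_{P,W}$ and finitely many ordinals. ∎

**Lemma 6.** *If $\theta_{i-1}$ is controlled, so is $\chi_i$.*

*Proof.* For $A\in M$ put $k\langle A\rangle=\bigcup_{\beta<\chi}k(A\cap\beta^{<\omega})$. By Lemma 5, for $R\le R'$ and $A\in R$,
$$k\langle\pi_{R,M}(A)\rangle=\pi_{R,N}(A)\cap\xi^{<\omega}=\pi_{R,K_R}(A)\cap\xi^{<\omega}.\tag{3}$$
Let
$$b_W(R')=\Big(\xi,\ \big(k\langle\pi_{P,M}(A)\rangle\big)_{A\in P}\Big).$$
By (3), this is the extender of length $\xi$ derived from $\pi_{P,K_P}$. It is $W$-definable by Lemma 5(3). It also determines $K_P$, since the generators of $\pi_{P,K_P}$ lie below $\xi$.

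Define $b_\infty(R')$ in the same way, using $\pi_{S,\infty}$ in place of $k$. It is coded by a subset of $\delta$. For $W$ above both $S^{R'}$ and $S^{R''}$, we claim that
$$b_W(R')=b_W(R'')\iff b_\infty(R')=b_\infty(R'').\tag{4}$$
Use primes and double primes for the objects attached to $R'$ and $R''$. The left side says two things. First, $k'[\chi']$ and $k''[\chi'']$ are cofinal in each other. Second, for all $A\in P$, $\beta'<\chi'$ and $\beta''<\chi''$, the sets
$$k'\big(\pi_{P,M'}(A)\cap(\beta')^{<\omega}\big)\quad\text{and}\quad k''\big(\pi_{P,M''}(A)\cap(\beta'')^{<\omega}\big)$$
agree below $\min(k'(\beta'),k''(\beta''))$. Both conditions are preserved and reflected by $\pi_{W,\infty}$, which proves (4). By Lemma 3, $b_\infty$ is an invariant.

Now suppose $R\le R',R''$, and suppose that $R'$ and $R''$ have the same value of $b_\infty$ and of an invariant controlling $\theta_{i-1}$. Choose $W$ above $S^{R'}$ and $S^{R''}$. By (4), $\xi'=\xi''=:\xi$ and $K'_P=K''_P=:K$. We claim that
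$$\pi_{R,N'}(A)\cap\xi^{<\omega}=\pi_{R,N''}(A)\cap\xi^{<\omega}\quad\text{for all }A\in R.\tag{5}$$

If $\xi$ is the largest cardinal of $K$, no branch map from $K$ has critical point above $\xi$. Then $N'=K=N''$, and (5) is immediate.

Otherwise put $\xi^+=(\xi^+)^K$. Apply Lemma 5(2), first for $P$ and then for $R$. It shows that $N'$, $N''$, $K'_R$ and $K''_R$ all agree with $K$ through $\xi^+$, and that $\xi^+$ is the successor of $\xi$ in each. The extenders of $T_{R,K'_R}$ and $T_{R,K''_R}$ have $\iota\le\xi$, hence length at most $\xi^+$. By (T1), these two trees are equal. Now (5) follows from (3).

Finally, let $x<\chi_i^R$. Since $x<\rho_d(M_i^R)$, we can write $x=\pi_{R,M_i^R}(f)(a)$, where $f\in R$ is ordinal valued and $a$ is a finite sequence from $\iota_{i-1}^R$. By control of $\theta_{i-1}$ and injectivity of $\pi_{W,\infty}$,
$$k'\psi_{R,R'}(a)=k''\psi_{R,R''}(a).$$
Let $A$ be the graph of $f$. By (3), both $k'\psi_{R,R'}(a^\frown x)$ and $k''\psi_{R,R''}(a^\frown x)$ belong to the set in (5). That set is the graph of a function, so $k'\psi_{R,R'}(x)=k''\psi_{R,R''}(x)$. Applying $\pi_{W,\infty}$ gives $h_{R,R'}(x)=h_{R,R''}(x)$. ∎

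The maps $s$ and $k$ need not agree between $\chi$ and $\theta_i^{R'}$. The next lemma treats the generators in that interval.

**Lemma 7.** *If $\chi_i$ is controlled, so is $\theta_i$.*

*Proof.* Assume $\chi_i<\theta_i$. Let $\mathcal X^R=\{g_t^R:t\in D^R\}$ come from the family fixed in §3.1. Conditions 1 and 2 of Lemma 4 hold with $\eta=\chi_i$.

To check condition 3, fix $R'$ and $W$. Write $g=g^{R'}$, $D=D^{R'}$, $\theta=\theta_i^{R'}$ and $Q=M\|\theta=S\|\theta$. By (T3), $k{\restriction}Q=k_1\circ k_0$, where
$$k_0:Q\to Q_1=\mathrm{Ult}_0(Q,\vec F_\chi)$$
and $k_1$ is the ultrapower map of $Q_1$ by $\vec F_\theta\setminus\vec F_\chi$.

*Step 1: the sequence $\vec F_\theta\setminus\vec F_\chi$ is $W$-definable.*

Put $E=E_i^{R'}$. By (T1), the trees $T_{P,M}$ and $T=T_{P,S}$ use the same extenders of length $<\mathrm{lh}(E)$. Since $E$ is on the sequence of $M$ and $S$ is passive at $\mathrm{lh}(E)$, the next extender of $T$ is $E$. Say $E=E^T_\alpha$.

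The lengths of the earlier extenders are cardinals of $M$ below $\mathrm{lh}(E)$, so they are at most $\chi$. Thus $\iota^T_{<\alpha}\le\chi$. Also $\theta\le\iota^T_{\alpha+1}$, unless $\alpha+1$ is the last node of $T$.

Apply (N3)(a) with $X=T_{P,W}$. Our sequence is an interval in the concatenation of the extenders along $(v(\alpha),u(\alpha)]_X$ and $(v(\alpha+1),u(\alpha+1)]_X$. It is therefore definable from $X$ and ordinals.

*Step 2: $Q_1$ and its natural embedding into $s(Q)$ are $W$-definable.*

Every element of $Q_1$ has the form $k_0(f)(b)$, where $f\in Q$ has domain $\beta^{<\omega}$ for some $\beta<\chi$, and $b\in\xi^{<\omega}$. Define
$$\tau(k_0(f)(b))=s(f)(b).$$
The maps $k_0$ and $s$ agree on $Q\|\chi$. By Łoś's theorem, $\tau$ is well defined and $\Sigma_0$-elementary. It is the identity on $\xi$, and $\tau\circ k_0=s{\restriction}Q$.

Let $D^*$ be the downward closure of $s[D]$. This is a finite product of ordinals. We claim that
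$$\mathrm{ran}(\tau)=\{s(g)_t(a)(b):t\in D^*,\ a<\xi,\ b\in\xi^{<\omega}\},\tag{6}$$
where only defined values are included.

For $\subseteq$, write $f=g_t(a)$. Then $s(f)(b)=s(g)_{s(t)}(s(a))(b)$. For $\supseteq$, choose $\bar t\in D$ with $t\le s(\bar t)$. Then
$$s(g)_t(a)(b)=s(g_{\bar t})(a)(b)=\tau\big(k_0(g_{\bar t})(a)(b)\big).$$

Now $s(g)\in N\|(s(\chi)^+)^N$, so $s(g)\in K_P$ by Lemma 5(2). By Lemma 5(3) and (6), $\mathrm{ran}(\tau)$ is $W$-definable. Hence so are its transitive collapse $Q_1$ and the inverse collapse $\tau$.

*Step 3: conclusion.*

The family
$$\mathcal G=\{x\in Q_1:\exists t\in D\ \ x\subseteq k_0(g_t)\}=\{x\in Q_1:\exists t\in D^*\ \ \tau(x)\subseteq s(g)_t\}$$
is $W$-definable by Step 2. The map $k_1$ is $W$-definable by Steps 1 and 2. Hence so is
$$J_W(R')=\{y\in W:\exists x\in\mathcal G\ \ y\subseteq k_1(x)\}.$$
Lemma 4 now applies. ∎

Lemmas 2, 6 and 7 prove Theorem B in case (i).

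## 5. Dropping nodes

**Lemma 8.** *In case* (ii), *suppose the branch to $i<n$ drops. If $\theta_{i-1}$ is controlled, so is $\theta_i$.*

*Proof.* The tree is finite and based below an inaccessible. So $M_i^R\in R$, and its copy maps are restrictions of the maps $\pi_{R,R'}$. They preserve dropdown sequences, reducts and standard parameters.

Let $(N_j,m_j)$ and $\varepsilon_j$, for $j\le r$, be the dropdown data of $E_i$ in $H_i$, as in (N4)(e). Thus $\varepsilon_0=\theta_i$. Put $\varepsilon_{r+1}=\theta_{i-1}$. All $\varepsilon_{j+1}$ are at most $\iota$. We show, for $j=r,\dots,0$, that control of $\varepsilon_{j+1}$ implies control of $\varepsilon_j$. We may assume $\varepsilon_{j+1}<\varepsilon_j$.

Given $R$, let $\mathfrak A$ be the $m_j$-th reduct of $N_j^R$. Let $e$ be its Skolem function with the standard parameter. Then
$$\varepsilon_j^R\subseteq e[\varepsilon_{j+1}^R].$$
For $j<r$ this is soundness. For $j=r$ it holds because the branch to $i$ drops and its generators lie below $\iota^R_{i-1}$.

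The ordinal $\varepsilon_j^R$ is a cardinal or the height of $\mathfrak A$, and it is a cardinal of $S^R$. So
$$\mathcal X^R=\{e_{\gamma,\beta}:\gamma<o(\mathfrak A),\ \beta<\varepsilon_j^R\}$$
is contained in $S^R$ and satisfies conditions 1 and 2 of Lemma 4.

Let $W\ge S^R$ and $k=\pi_{S^R,W}$. By (N4)(d) and (e), the premouse $\mathrm{Ult}_{m_j}(N_j^R,\vec F_{\varepsilon_j^R})$ is an initial segment of a model of $T_{P,W}$. Its reduct $\mathfrak A^*$ is therefore $W$-definable. So is the Skolem function $e^*$ of $\mathfrak A^*$ with the image parameter.

The ultrapower map $\mathfrak A\to\mathfrak A^*$ is cofinal and $\Sigma_1$-elementary. By (T3), it agrees with $k$ on $\mathcal X^R$. Hence
$$J_W(R)=\{y\in W: y\subseteq e^*_{\gamma,\beta}\text{ for some }\gamma<o(\mathfrak A^*),\ \beta<\sup k[\varepsilon_j^R]\}.$$
This set is $W$-definable, so Lemma 4 applies. ∎

This completes the proof of Theorem B.

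## 6. Proof of Theorem A, parts 1 and 2

Part 1 is a special case of part 2. Let $\mathcal F$, $\varphi$ and $\delta$ be as in part 2, and put $\iota=\iota(E)$. Every element of the target of $\varphi$ has the form $\varphi(f)(a)$, with $\mathrm{dom}(f)=\delta^{<\omega}$ and $a\in\iota^{<\omega}$. So a measure $U$ on $\delta$ absorbs $\varphi$ exactly when there is $\sigma:\iota\to j_U(\delta)$ such that
$$a\in\varphi(A)\iff\sigma(a)\in j_U(A)\qquad\big(a\in\iota^{<\omega},\ A\in\mathcal P(\delta^{<\omega})\cap\mathcal H\big).\tag{$*$}$$
The factor map is then $\varphi(f)(a)\mapsto j_U(f)(\sigma(a))$.

The strategy producing all of $\mathcal H$ is not in $L(\mathbb R)$, so, as in [Sa], we reflect. Suppose $(*)$ has no solution $(U,\sigma)$ for some $\mathcal F$, and let $\Phi$ be the sentence saying so. Let $\gamma$ be least such that
$$\mathcal M=L_\gamma(\mathbb R)\models\mathsf{ZF}^-+\text{“}\mathcal P(\mathcal P(\mathbb R))\text{ exists”}+\Phi.$$
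We use two standard facts about such least levels.

**Fact 3** (Steel–Woodin [SW, §7]). *In $L(\mathbb R)$ there is a mouse $P$ as in Fact 1 whose direct limit, cut at its least Woodin cardinal, is $\mathcal H^{\mathcal M}$.*

This is the mouse that replaces $M_\omega$ when the HOD analysis is carried out from $\mathsf{AD}$ alone.

**Fact 4** (Steel [St1, §3]). *Every set of reals in $\mathcal M$ has a scale each of whose norms belongs to $\mathcal M$.*

This is the weak gap case of [St1]. It applies because $J_{\gamma+1}(\mathbb R)$ has the same sets of reals as $\mathcal M$ and, by minimality of $\gamma$, ends a weak gap.

Let $\mathcal F$ witness $\Phi$ in $\mathcal M$. By Facts 1 and 3 and Theorem B(ii), there are $U$ and $\sigma$ in $L(\mathbb R)$ satisfying $(*)$ for $\mathcal H^{\mathcal M}$. We show that both belong to $\mathcal M$. By the Coding Lemma, $\mathcal M$ contains every bounded subset of $\Theta^{\mathcal M}$.

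**Claim.** $U\in\mathcal M$.

*Proof.* This is Martin's non-uniformization argument. Fix a surjection $z\mapsto A_z$ from $\mathbb R$ onto $\mathcal P(\delta)$ that is ordinal definable in $\mathcal M$ from a real $z_0$. Suppose that $C=\{z:A_z\in U\}$ is not in $\mathcal M$.

The relation $\{(x,y):y\notin\mathrm{OD}^{\mathcal M}(x)\}$ belongs to $\mathcal M$ and has nonempty sections. Uniformize it by the function $F$ obtained from leftmost branches for a scale as in Fact 4. Each set
$$B_{m,l}=\{x:F(x)(m)=l\}$$
is definable from finitely many of the norms, so it belongs to $\mathcal M$. By Wadge's lemma there are continuous reductions $r_{m,l}$ of $B_{m,l}$ to $C$.

Let $x$ code $z_0$ and all the $r_{m,l}$. By countable completeness there is $\beta<\delta$ such that, for all $m$ and $l$,
$$\beta\in A_{r_{m,l}(x)}\iff A_{r_{m,l}(x)}\in U\iff F(x)(m)=l .$$
Then $F(x)\in\mathrm{OD}^{\mathcal M}(x)$, a contradiction. So $C\in\mathcal M$, and hence $U\in\mathcal M$. ∎

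Since $\mathcal M$ contains $U$ and all functions from $\delta$ to $\delta$, it computes $j_U(\delta)$ and the sets $j_U(A)$ in $(*)$ correctly. Also $j_U(\delta)<\Theta^{\mathcal M}$. Thus $\sigma$ is coded by a bounded subset of $\Theta^{\mathcal M}$, and so $\sigma\in\mathcal M$. This contradicts the choice of $\mathcal F$. ∎

## 7. Proof of Theorem A, part 3

Let $\kappa_n=\boldsymbol\delta^1_{2n+1}$ and $\kappa=\sup_n\kappa_n<\Theta$. Each $\kappa_n$ is regular in $V$, so it carries a total order zero measure on the sequence of $\mathcal H$ [St2, §8]. Iterate HOD by using the image of each of these measures once, in increasing order. Let $\varphi$ be the direct limit embedding. Then
$$\varphi(\beta)<\kappa_n<\varphi(\kappa_n)\qquad\text{for all }n\text{ and all }\beta<\kappa_n.$$

Suppose a measure $U$ on an ordinal $\eta$ absorbs $\varphi$ via $\sigma$. Then $j_U(\beta)<\sigma(\kappa_n)<j_U(\kappa_n)$ for all $\beta<\kappa_n$. Using $\mathsf{DC}$, choose $f_n:\eta\to\kappa_n$ representing $\sigma(\kappa_n)$. No $f_n$ is bounded below $\kappa_n$ on a set in $U$.

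Put $f(\alpha)=\langle f_n(\alpha):n<\omega\rangle$. The range of $f$ is wellorderable, and its members are coded by subsets of $\kappa$. By Fact 2 it has size at most $\kappa$. Write it as $\bigcup_m B_m$ with $|B_m|\le\kappa_m$.

By countable completeness, $f^{-1}[B_m]\in U$ for some $m$. On this set $f_{m+1}$ takes at most $\kappa_m$ values. It is therefore bounded in the regular cardinal $\kappa_{m+1}$, a contradiction. ∎

## 8. Larger models of determinacy

Case (i) of Theorem B uses only (N1)–(N3) and the acceptability and soundness of initial segments. It therefore applies to strategy mice as well.

**Corollary C.** *Assume $\mathsf{AD}_{\mathbb R}+V=L(\mathcal P(\mathbb R))+\mathsf{HPC}$, and grant full normalization for least branch hod pairs in the form* (N1)–(N3). *Then every total extender on the sequence of HOD is absorbed by a measure on its critical point.*

*Proof.* By Steel's HOD analysis [St3], each proper cardinal initial segment of $\mathrm{HOD}|\Theta$ is a cardinal initial segment of some $M_\infty(P,\Sigma)$, below its projectum. Apply Theorem B(i), and extend the factor map to HOD using $(*)$. ∎

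Full normalization for these pairs is due to Siskind and Steel [SS], and [JSS] relies on it too. I list it as a hypothesis because [SS] omits the bookkeeping for certain anomalous stacks. Theorem A does not depend on [SS].

One case of [JSS, Theorem 1.3] is not covered by Theorem B: extenders at a cutpoint that are indexed at or above $\rho_d$ of the mouse limit. That case does not arise for the extenders of HOD.
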